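\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\nag}{\nabla^\gamma}
\newcommand{\nat}{\widetilde\nabla}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Large time well-posedness of capillary-gravity waves]
{A variational proof of large time well-posedness for 3-D
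capillary-gravity waves in the long wave regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ming, Zhang and Zhang that
weakly transverse capillary-gravity waves of amplitude $\eps$ over an
uneven bottom exist, and are unique, on a time interval $[0,T/\eps]$.
In a flattened strip the energy is the integral of a local density,
and its Hessian symmetrizes the differentiated equations. One linear
estimate then gives the uniform bounds, the convergence of a Galerkin
scheme, and uniqueness. The proof uses no Nash--Moser iteration,
symbolic calculus, good unknown, or shape derivative of the
Dirichlet--Neumann operator. It also covers the degenerate regime of
Bond number close to $1/3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}

This paper is concerned with the life span of long waves on a layer of
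ideal fluid. The fluid occupies the region
$-d+b(x_h)<z<\zeta(t,x_h)$, where $x_h=(x,y)\in\R^2$, and its velocity
is the gradient of a potential $\Phi$. If $g$ is the acceleration of
gravity and $\kappa>0$ the coefficient of surface tension, then
\begin{equation}\label{euler}
\left\{\begin{array}{ll}
\Delta_{x,y,z}\Phi=0,& -d+b<z<\zeta,\\
\p_z\Phi=\nabla_hb\cdot\nabla_h\Phi,& z=-d+b,\\
\p_t\zeta=\p_z\Phi-\nabla_h\zeta\cdot\nabla_h\Phi,& z=\zeta,\\
\p_t\Phi+\frac12|\nabla_{x,y,z}\Phi|^2+g\zeta
=\kappa\nabla_h\cdot
\Big(\frac{\nabla_h\zeta}{\sqrt{1+|\nabla_h\zeta|^2}}\Big),& z=\zeta,
\end{array}\right.
\end{equation}
with $\nabla_h=(\p_x,\p_y)$. These equations derive from the
variational principle of Luke \cite{Luke}. Zakharov \cite{Zak} showed
that they are Hamiltonian in the variables $\zeta$ and
$\psi=\Phi|_{z=\zeta}$; see also Craig and Sulem \cite{CS}.

Without surface tension, local well-posedness for large Sobolev data
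is due to Wu \cite{Wu} in infinite depth and to Lannes \cite{L05} in
finite depth. For $\kappa>0$ we refer to Beyer and G\"unther
\cite{BG}, Ming and Zhang \cite{MZ}, Alazard, Burq and Zuily
\cite{ABZ}, and Shatah and Zeng \cite{SZ}.

To justify a long wave model one needs solutions on the time scale of
that model, with uniform bounds. For $\kappa=0$ these were constructed
by Alvarez-Samaniego and Lannes \cite{AL}; see also Iguchi \cite{Ig}.
For $\kappa>0$, in the Kadomtsev--Petviashvili (KP) regime, they were
constructed by Ming, Zhang and Zhang \cite{MZZ}. Their proof computes
the principal symbol of the Dirichlet--Neumann operator, commutes this
operator with powers of the principal part of the linearized
curvature, and ends with a Nash--Moser iteration. A second proof, in a
more general setting, is due to Lannes \cite{L13},
\cite[Theorem 9.6]{Lbook}, and was extended to large topography by
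M\'esognon-Gireau \cite{MG}. It avoids Nash--Moser iteration by
differentiating the system in space and time, as Rousset and Tzvetkov
did in \cite{RT}. It relies on shape derivatives and commutator
estimates for the Dirichlet--Neumann operator, on Alinhac's good
unknown, and on the identification of the subprincipal terms.

Our purpose is to prove the theorem of \cite{MZZ} without any of these
tools. We use the Lax--Milgram lemma, Moser's composition estimate,
and the Cauchy--Lipschitz theorem. No result on water waves, not even
local existence, is assumed.

\subsection{Nondimensionalized water-wave system and main results}

Let $a$ be the amplitude of the surface and of the bottom, and let
$\lambda$ and $\lambda/\gamma$ be the wavelengths in $x$ and $y$. Put
\[
\nu=a/d,\qquad \mu=d^2/\lambda^2,\qquad \alpha=\kappa/(gd^2),
\qquad \nag=(\p_x,\gamma\p_y).
\]
We measure $x,y,z,t$ in the units
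$\lambda,\lambda/\gamma,d,\lambda/\sqrt{gd}$, the functions $\zeta,b$
in the unit $a$, and $\Phi$ in the unit $a\lambda\sqrt{g/d}$. Then
\eqref{euler} becomes
\begin{equation}\label{ww}
\left\{\begin{aligned}
&\p_t\zeta-\frac1\mu G[\nu\zeta]\psi=0,\\
&\p_t\psi+\zeta+\frac\nu2|\nag\psi|^2
-\frac{\nu\mu}2\,
\frac{\big(\frac1\mu G[\nu\zeta]\psi+\nu\nag\zeta\cdot\nag\psi\big)^2}
{1+\nu^2\mu|\nag\zeta|^2}\\
&\qquad=\alpha\mu\nag\cdot
\Big(\frac{\nag\zeta}{\sqrt{1+\nu^2\mu|\nag\zeta|^2}}\Big),\\
&(\zeta,\psi)|_{t=0}=(\zeta_0,\psi_0).
\end{aligned}\right.
\end{equation}
The Dirichlet--Neumann operator is
$G[\nu\zeta]\psi=(\p_z\Phi-\nu\mu\nag\zeta\cdot\nag\Phi)|_{z=\nu\zeta}$,
where
\begin{equation}\label{laplace}
\left\{\begin{aligned}
&\p_z^2\Phi+\mu\nag\cdot\nag\Phi=0,\qquad -1+\nu b<z<\nu\zeta,\\
&\Phi|_{z=\nu\zeta}=\psi,\qquad
(\p_z\Phi-\nu\mu\nag b\cdot\nag\Phi)|_{z=-1+\nu b}=0.
\end{aligned}\right.
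\end{equation}
The two regimes of \cite{MZZ} are, for $0<\eps<1$,
\begin{align}
&(\nu,\mu,\gamma)=(\eps,\eps,\sqrt\eps),
&&\alpha>0\text{ fixed},\label{KP}\\
&(\nu,\mu,\gamma)=(\eps^2,\eps,\eps),
&&\alpha=\tfrac13+\eps\theta,\quad\theta\ge0\text{ fixed}.\label{KP5}
\end{align}
They lead to the KP equation and to the fifth order KP equation,
respectively.

Write $\xi^\gamma=(\xi_1,\gamma\xi_2)$, $D^\gamma=\frac1i\nag$, and
\[
|f|_{H^r_\gamma}=|(1+|D^\gamma|^2)^{r/2}f|_{L^2},\qquad
\fP=|D^\gamma|(1+\sqrt\mu|D^\gamma|)^{-1/2}.
\]
We take the initial data in the same space as \cite{MZZ}.

\begin{defi}
(1) The space $\fX^\sigma$ consists of the pairs $(\zeta,\psi)$ with
$\zeta\in H^{2\sigma+1}(\R^2)$ and
$\nabla_h\psi\in H^{2\sigma-\frac12}(\R^2)^2$. Its semi-norm is
\[
\sqrt\mu|\zeta|_{H^{2\sigma+1}_\gamma}+|\zeta|_{H^{2\sigma}_\gamma}
+\sqrt\mu|\nag\zeta|_{H^\sigma}+|\zeta|_{H^\sigma}
+|\fP\psi|_{H^{2\sigma}_\gamma}+|\fP\psi|_{H^\sigma}.
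\]
(2) A solution of \eqref{ww} on $[0,t_*]$ is \emph{regular} if
$(\zeta,\nabla_h\psi)\in C([0,t_*];H^5)$ and the depth
$1+\nu\zeta-\nu b$ has a positive lower bound. The equations are
understood in their time-integrated form.
\end{defi}

\begin{thm}\label{main}
Let $\sigma\ge6$ be real, $\alpha_0,h_0\in(0,1]$ and $M_0>0$. There
are $T,M>0$, depending only on these four numbers, with the following
property. Assume that
\[
0<\gamma\le1,\qquad 0<\nu\le\sqrt\mu\le1,\qquad
\alpha_0\le\alpha\le\alpha_0^{-1},
\]
and that
\[
|b|_{H^{2\sigma+1}}+|(\zeta_0,\psi_0)|_{\fX^\sigma}\le M_0,\qquad
1+\nu\zeta_0-\nu b\ge h_0.
\]
Then \eqref{ww} has a unique regular solution on $[0,T/\nu]$, and
\begin{equation}\label{bound}
\sup_{[0,T/\nu]}\big(|\zeta|_{H^\sigma}+\sqrt\mu|\nag\zeta|_{H^\sigma}
+|\fP\psi|_{H^\sigma}+|\nag\psi|_{H^{\sigma-\frac12}}\big)\le M.
\end{equation}
Moreover $(\zeta,\nag\psi)\in C([0,T/\nu];H^r)$ for every
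$r<\sigma-\frac12$.
\end{thm}

Both \eqref{KP} and \eqref{KP5} satisfy the conditions on the
parameters. The choice $\sigma=s+P$ therefore gives Theorems 1.1 and
1.2 of \cite{MZZ}.

\begin{col}\label{corMZZ}
Consider either \eqref{KP} or \eqref{KP5}. Let $s>9$, $P>D>0$ and
$b\in H^{2s+2P+1}(\R^2)$. Let $(\zeta_0^\eps,\psi_0^\eps)_{0<\eps<1}$
be bounded in $\fX^{s+P}$, with $1+\nu\zeta_0^\eps-\nu b$ bounded
below by a positive constant independent of $\eps$. Then there is
$T>0$ such that, for every $\eps\in(0,1)$, the system \eqref{ww} has a
unique regular solution on $[0,T/\nu]$. The functions $\zeta^\eps$,
$\p_x\psi^\eps$ and $\gamma\p_y\psi^\eps$ are bounded in
$C([0,T/\nu];H^{s+D-\frac12}(\R^2))$, uniformly in $\eps$.
\end{col}

\begin{rmk}
The numbers $P>D>0$ are arbitrary, $\eps$ need not be small, and the
value $\alpha=\frac13$ is allowed in \eqref{KP}. As in \cite{MZZ}, the
constants depend on a lower bound for $\alpha$. The method of
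\cite{L13,Lbook} also treats vanishing surface tension and shallow
water waves of large amplitude, under a Rayleigh--Taylor condition. We
make no claim about those regimes.
\end{rmk}

\subsection{Scheme of the proof, organization of the paper and notations}

We flatten the fluid domain and keep the potential $\phi$ in the whole
strip as an unknown. Let $U=(\zeta,\phi)$, and let $q=\cD U$ consist
of $\zeta$ and the scaled first derivatives of $\zeta$ and $\phi$. The
energy is $\int e(q)\,dx_h$ for an explicit function $e$, with
gradient $\cF$ and Hessian $A$. The system reads
\[
\Omega(\p_tU,\Theta)=\la\cF(q),\cD\Theta\ra
\quad\text{for all test functions }\Theta,
\]
where $\Omega$ is a fixed antisymmetric form. Let $Z$ be a derivative
in $(t,x_h)$. Apply $Z$ and take $\Theta=\p_tZU$. The left side
vanishes, and with $R=Z\cF(q)-AZq$ we get
\[
\frac d{dt}\Big(\frac12\la AZq,Zq\ra+\la R,Zq\ra\Big)
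=\la[Z,A]\p_tq,Zq\ra-\frac12\la(\p_tA)Zq,Zq\ra .
\]
The right side is cubic in $(q,b)$, which gives the time scale
$1/\nu$. It loses no derivative, because $A$ is a multiplication
operator and time derivatives are counted in the norm. Surface tension
makes $A$ coercive, up to a term of lower order.

Several ingredients come from earlier work. The weak formulation is
Luke's principle \cite{Luke} in flattened coordinates. The variational
structure is used for local existence of capillary flows in \cite{BG}
and \cite{SZ}; the latter derives its energy estimate from the
Hamiltonian structure, with the Dirichlet--Neumann operator. Energies
that contain time derivatives and correction terms appear in
\cite{RT,L13,MG}, and the use of time derivatives is classical in
elastodynamics \cite{DH}. The operator $\fP$ and the estimates of
Section \ref{sec:ell} are adapted from \cite{AL}. What we add is the
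observation that the whole argument can be run on the local density
$e$, uniformly in the long wave parameters, so that no subprincipal
term has to be computed.

Section \ref{sec:pre} contains the product and commutator estimates,
and Section \ref{sec:ell} the elliptic estimates. We study the density
$e$ in Section \ref{sec:den} and the linearized system in Section
\ref{sec:lin}. Theorem \ref{main} is proved in Section \ref{sec:non}.

\smallskip
From now on we rename $(\nu\zeta,\nu\psi,\nu b)$ as $(\zeta,\psi,b)$.
Thus \emph{we solve \eqref{ww}--\eqref{laplace} with $\nu$ replaced by
$1$}, and $\nu$ only measures the size of the data:
\begin{equation}\label{data}
|b|_{H^{2\sigma+1}}+|(\zeta_0,\psi_0)|_{\fX^\sigma}\le\nu M_0,\qquad
1+\zeta_0-b\ge h_0.
\end{equation}
Constants may depend on $\alpha_0$, $h_0$ and the Sobolev indices, but
never on $\nu,\mu,\gamma$. We write $C(K)$ for a nondecreasing
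function of $K$.

We set $\la\xi\ra=(1+|\xi|^2)^{1/2}$, $\Lambda=\la D\ra$ and
$\cS=\R^2\times(-1,0)$. Functions on $\cS$ are regarded as functions
on $\R^2$ with values in $L^2(-1,0)$, so that the norms
$|\cdot|_{H^r}$ only count horizontal derivatives. The notation
$H^1(\cS)$ has its usual meaning, and $\dot H^1(\cS)$ is the space of
functions with full gradient in $L^2(\cS)$. The $L^2$ norm and scalar
product are $|\cdot|_0$ and $\la\cdot,\cdot\ra$. We denote by $\Pi_n$
the multiplier with symbol $\mathbf 1_{|\xi|\le n}$, and
$\Pi_\infty=1$.

Potentials need not belong to $L^2$. A multiplier whose symbol is
$O(|\xi|)$ at the origin acts on a potential through its horizontal
gradient. This defines $\fP\psi$, and also expressions such as
$\Pi_n\psi=\psi+(\Pi_n-1)\psi$ and
$\Lambda^r\psi=\psi+(\Lambda^r-1)\psi$.

\section{Preliminaries}\label{sec:pre}

Let $m$ be one of the two weights
\[
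m(\xi)=\la\xi\ra\qquad\text{or}\qquad
m(\xi)=m_\gamma(\xi):=\la\xi\ra+|\xi^\gamma|^2,
\]
and let $H^r_m$ be the space with norm $|f|_r=|m(D)^rf|_0$. For
$r\ge0$ we have $H^r_{m_\gamma}=H^r\cap H^{2r}_\gamma$, with uniformly
equivalent norms. The weight $m_\gamma$ will be needed only at time
$t=0$. In this section functions take values in Hilbert spaces, and
$fg$ stands for any bounded bilinear product between such spaces.

\begin{lem}\label{calc}
\begin{itemize}
\item[(i)] If $s,s'\ge r\ge0$ and $s+s'>r+1$, then
$|fg|_r\le C|f|_s|g|_{s'}$.
\item[(ii)] Let $\delta=\frac12$; if $m=\la\xi\ra$, the value
$\delta=1$ is also allowed. If $s>1+\delta$, $0\le r\le s$ and
$m_L=\min(m,L)$, then
\[
|[m_L(D)^r,f]g|_0\le C|f|_s|g|_{r-\delta}
\quad\text{uniformly in }L\in[1,\infty].
\]
\item[(iii)] Let $F$ be smooth on an open set $\mathcal O\subset\R^l$
containing $0$, with $F(0)=0$. If $s\ge2$ and $f$ takes values in a
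compact set $\mathcal K\subset\mathcal O$, then
$|F(f)|_s\le C_{F,\mathcal K}|f|_s$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi=\xi'+\xi''$, where $\xi'$ and $\xi''$ are the frequencies of
$f$ and $g$. Put $m'=m(\xi')$ and $m''=m(\xi'')$, so that
$m(\xi)\le2(m'+m'')$. Since $m\ge\la\xi\ra$, we have
\begin{equation}\label{L1}
|m^{r'}\hat f|_{L^1}\le C|f|_{r''}\qquad\text{if }r''-r'>1.
\end{equation}
For (i), note that $m(\xi)^r\le C(m')^{r-s'}(m'')^{s'}$ if
$m'\le m''$, and that $m(\xi)^r\le C(m')^s(m'')^{r-s}$ otherwise.
Young's inequality and \eqref{L1} give the result.

For (ii), we have $|m_L(\xi)^r-m_L(\xi'')^r|\le|m(\xi)^r-(m'')^r|$. If
$m'\le m''$, then $m(\xi)\le4m''$ and
$|m(\xi)-m''|\le C(m')^\delta(m'')^{1-\delta}$. Hence
\[
|m(\xi)^r-(m'')^r|\le C(m'')^{r-1}|m(\xi)-m''|
\le C(m')^\delta(m'')^{r-\delta}.
\]
If $m'\ge m''$, the left side is at most $C(m')^s(m'')^{r-s}$. We
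conclude as before.

Part (iii) in $H^s$ is Moser's estimate \cite[Chapter 13]{Tay}. Its
constant depends on $f$ only through $\mathcal K$. A dilation in $y$
therefore gives the same estimate in $H^{2s}_\gamma$.
\end{proof}

By (i), (iii) and Taylor's formula, the map $f\mapsto F(f)$ is smooth
in $H^s$.

We now include time derivatives. Set
\[
N=\lceil\sigma\rceil,\qquad \vartheta=\sigma/N\in[\tfrac34,1],\qquad
r_j=\sigma-\vartheta j\quad(0\le j\le N),
\]
so that $r_0=\sigma$ and $r_N=0$. At a fixed time, we define
\[
\tn f_k=\sum_{j=0}^k|\p_t^jf|_{r_j}\quad(0\le k\le N),\qquad
Z_j=\Lambda^{r_j}\p_t^j .
\]

\begin{lem}\label{calct}
For $0\le k\le N$ we have $\tn{fg}_k\le C\tn f_k\tn g_k$. In the
setting of Lemma \ref{calc}(iii), we have
$\tn{F(f)}_k\le C_{F,\mathcal K}(\tn f_k)\tn f_k$. If $m=\la\xi\ra$,
then
\begin{equation}\label{comm}
|[Z_j,f]\p_tg|_0\le C\tn f_N\tn g_N,\qquad 0\le j\le N.
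\end{equation}
\end{lem}

\begin{proof}
Since $r_i+r_{i'}=r_{i+i'}+\sigma$, Lemma \ref{calc}(i) gives
\begin{equation}\label{graded}
|fg|_{r_{i+i'}}\le C|f|_{r_i}|g|_{r_{i'}},\qquad i+i'\le N.
\end{equation}
The first two claims follow from \eqref{graded}, Lemma
\ref{calc}(iii), and the Leibniz and chain rules. Next,
\[
[Z_j,f]\p_tg=[\Lambda^{r_j},f]\p_t^{j+1}g
+\sum_{i=1}^j\binom ji\Lambda^{r_j}\big(\p_t^if\,\p_t^{j+1-i}g\big).
\]
The first term vanishes if $j=N$. If $j<N$, we apply Lemma
\ref{calc}(ii) with $\delta=1$, and use $r_j-1\le r_{j+1}$. Lemma
\ref{calc}(i) applies to the sum, because $r_i,r_{j+1-i}\ge r_j$ and
$r_i+r_{j+1-i}=r_j+\sigma-\vartheta>r_j+1$.
\end{proof}

\section{Elliptic estimates on the infinite strip}\label{sec:ell}

The map $(x_h,z)\mapsto(x_h,z+(1+z)\zeta-zb)$ sends $\cS$ onto the
fluid domain. Let $\phi$ be the pull-back of $\Phi$, and put
\begin{gather}
\eta=\sqrt\mu\nag\zeta,\qquad \beta=\sqrt\mu\nag b,\qquad
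u=(v,w)=\nat\phi:=(\nag\phi,\mu^{-1/2}\p_z\phi),\notag\\
h=1+\zeta-b,\quad p=(1+z)\eta-z\beta,\quad
Q=\begin{pmatrix}hI_2&-p\\-p^T&(1+|p|^2)/h\end{pmatrix}.\label{Q}
\end{gather}
The horizontal velocity, the scaled vertical velocity and the vertical
flux are
\[
V=v-pw/h,\qquad B=w/h,\qquad J=B-p\cdot V.
\]
They satisfy
\begin{equation}\label{alg}
Qu=(hV,J),\quad Qu\cdot u=h(|V|^2+B^2),\quad (1+|p|^2)B=J+p\cdot v.
\end{equation}
By the chain rule, \eqref{laplace} is equivalent to
$\phi|_{z=0}=\psi$ together with
\begin{equation}\label{flat}
\p_zJ+\sqrt\mu\nag\cdot(hV)=0,\qquad J|_{z=-1}=0,
\end{equation}
and we have $G[\zeta]\psi=\sqrt\mu\,J|_{z=0}$. Note also that
\begin{equation}\label{curl}
\p_zv=\sqrt\mu\nag w,\qquad \p_zp=\sqrt\mu\nag h.
\end{equation}

\begin{lem}\label{trace}
Let $\psi^\dagger=e^{z\sqrt\mu|D^\gamma|}\psi$. The symbol of
$\psi\mapsto\nat\psi^\dagger$ has norm at most $\sqrt3\,\fP(\xi)$ in
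$L^2(-1,0)^3$. For $\phi\in\dot H^1(\cS)$ and $r\ge0$, one has
$|\fP(\phi|_{z=0})|_r\le|\nat\phi|_r$.
\end{lem}

\begin{proof}
Let $\tau=\sqrt\mu|\xi^\gamma|$. The squared norm of the symbol is
$|\xi^\gamma|^2(1-e^{-2\tau})/\tau$, which is at most
$3|\xi^\gamma|^2/(1+\tau)$. Next, $|\p_z\hat v|=\tau|\hat w|$ by
\eqref{curl}. The second claim thus follows from
\[
|\hat v(\xi,0)|^2\le\int_{-1}^0
\big(|\hat v|^2+2|\hat v||\p_z\hat v|\big)dz
\le(1+\tau)\int_{-1}^0|\hat u|^2dz.\qedhere
\]
\end{proof}

Let $\mathcal H=\{\chi\in H^1(\cS):\chi|_{z=0}=0\}$. By Poincar\'e's
inequality, it is complete for the norm $|\nat\chi|_0$. The
variational form of \eqref{flat}, with a source term added, is
\begin{equation}\label{ell}
\phi-\psi^\dagger\in\mathcal H,\qquad
\la Q\nat\phi+\mathbf g,\nat\chi\ra=0
\quad\text{for all }\chi\in\mathcal H.
\end{equation}

\begin{prop}\label{elliptic}
Let $s\ge2$, $0\le r\le s$, $|(\zeta,\eta,b,\beta)|_s\le K$ and
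$h\ge h_0/2$. If $\fP\psi,\mathbf g\in H^r_m$, then \eqref{ell} has a
unique solution, and
\[
|\nat\phi|_r\le C(K)\big(|\fP\psi|_r+|\mathbf g|_r\big).
\]
For $\mathbf g=0$ and fixed $b$, the map
$(\zeta,\eta,\fP\psi)\mapsto\nat\phi$ is smooth from the open subset
$\{\inf h>0\}$ of $H^s$ to $H^s$.
\end{prop}

\begin{proof}
By \eqref{alg}, $Q\ge C(K)^{-1}I$. The matrix $Q-I$ is a polynomial in
$z$ whose coefficients are bounded by $C(K)$ in $H^s_m$. Replace
$\phi$ by $\phi-\psi^\dagger$ and $\mathbf g$ by
$\mathbf g+Q\nat\psi^\dagger$. By Lemmas \ref{calc}(i) and
\ref{trace}, this reduces the estimate to the case $\psi=0$.

The Lax--Milgram lemma gives the solution and the estimate for $r=0$.
Taking $\chi=m_L(D)^{2r}\phi$ with $L<\infty$ and using Lemma
\ref{calc}(ii), we obtain
\[
|m_L(D)^r\nat\phi|_0
\le C(K)\big(|\mathbf g|_r+|\nat\phi|_{r-\frac12}\big).
\]
We let $L\to\infty$ and argue by induction on $r$, in steps of
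$\frac12$.

Let $\mathcal P$ be the orthogonal projection of $L^2(\cS)^3$ onto
$\nat\mathcal H$. It commutes with horizontal translations, so it is
bounded on $H^s$. The estimate just proved shows that $\mathcal PQ$ is
an automorphism of $H^s\cap\nat\mathcal H$. It depends smoothly on
$(\zeta,\eta)$, and so does its inverse. The last claim follows from
the formula
$\nat\phi=\nat\psi^\dagger-(\mathcal PQ)^{-1}\mathcal P(Q\nat\psi^\dagger)$.
\end{proof}

We need only one estimate of a vertical derivative.

\begin{lem}\label{normal}
Assume that $|(\zeta,\eta,b,\beta)|_{H^3}\le K$, $h\ge h_0/2$, and
that \eqref{flat} holds. Then
\[
\sup_{x_h}\big(\|V(x_h,\cdot)\|_{H^1(-1,0)}
+\|\nag V(x_h,\cdot)\|_{L^2(-1,0)}\big)\le C(K)|u|_{H^3}.
\]
\end{lem}

\begin{proof}
By Sobolev embedding, $h$, $p$ and their first derivatives are bounded
by $C(K)$, while $u$ and $\nag u$ are bounded by $C|u|_{H^3}$ in
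$L^\infty_{x_h}L^2_z$. By \eqref{flat} and \eqref{curl}, $\p_zJ$ and
$\p_zv$ are bounded by $C(K)|u|_{H^3}$ in the same space. The last
identity in \eqref{alg} then bounds $\p_zB$, and $V=v-pB$.
\end{proof}

\section{The energy density}\label{sec:den}

\subsection{Some basic properties}

Let $\E=\R\times\R^2\times L^2(-1,0)^3$. We regard
$q=(\zeta,\eta,u)\in\E$ as an independent variable and
$(b,\beta)\in\R^3$ as a parameter, and we define $h,p,Q$ by \eqref{Q}.
For $h>0$, set
\[
e(q)=\frac{\zeta^2}2+\alpha\big(\sqrt{1+|\eta|^2}-1\big)
+\int_{-1}^0\ell\,dz,\qquad \ell(h,p,u)=\frac12Qu\cdot u.
\]
The gradient $\cF(q)\in\E$ of $e$ has the components
\[
\cF_1=\zeta+\int_{-1}^0\ell_h\,dz,\quad
\cF_2=\frac{\alpha\eta}{\sqrt{1+|\eta|^2}}
+\int_{-1}^0(1+z)\ell_p\,dz,\quad \cF_3=Qu,
\]
where the partial derivatives of $\ell$ are
\begin{equation}\label{lh}
\ell_p=-hBV,\qquad
\ell_h=\tfrac12|v|^2-\tfrac12(1+|p|^2)B^2=\tfrac12(|V|^2+B^2)-BJ.
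\end{equation}

Let $A(q)$ be the Hessian of $e$, a symmetric operator on $\E$, and
let $A_0$ be its value at $(q,b,\beta)=0$. In the splitting
$\E=\R^3\times L^2(-1,0)^3$, it is given by three blocks: a
$3\times3$ matrix, an off-diagonal block in $L^2(-1,0)^{3\times3}$,
and the matrix $Q$, a polynomial of degree at most two in $z$. Such
triples form a Hilbert space that acts boundedly on $\E$. We measure
$A$ in that space, so Section \ref{sec:pre} applies to it.

\begin{lem}\label{nonlin}
On bounded subsets of $\{h\ge h_0/2\}$, the function $A$ is bounded
and Lipschitz. If $q=q(t,x_h)$ satisfies $h\ge h_0/2$ and
$\tn q_k+|(b,\beta)|_\sigma\le K$ for some $k\le N$, then
\[
\tn{\cF(q)}_k+\tn{A(q)-A_0}_k\le C(K)K.
\]
\end{lem}

\begin{proof}
Every entry of $\cF$ and of $A-A_0$ is a finite sum of terms
\[
Fz^l,\qquad Fz^lu_i,\qquad F\int_{-1}^0z^lu_iu_{i'}\,dz,
\]
where $F$ is a smooth function of $(\zeta,\eta,b,\beta)$ on $\{h>0\}$.
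In the terms of the first type, $F(0)=0$. The first claim is now
clear, and the second follows from Lemma \ref{calct}.
\end{proof}

The same description shows that $q\mapsto\cF(q)$ is smooth in $H^s$
for $2\le s\le\sigma$.

\subsection{The variational formulation}

For $U=(\zeta,\phi)\in H^1(\R^2)\times\dot H^1(\cS)$, let
\[
\cD U=(\zeta,\sqrt\mu\nag\zeta,\nat\phi)\in L^2(\R^2;\E).
\]
When $\phi$ solves \eqref{ell} with $\mathbf g=0$, we call $q=\cD U$
the \emph{state} associated with $(\zeta,\psi)$. On the space
$\cV=H^1(\R^2)\times H^1(\cS)$ we define the antisymmetric form
\[
\Omega\big((\zeta,\phi),(\theta,\chi)\big)
=\int_{\R^2}\big(\zeta\,\chi|_{z=0}-\theta\,\phi|_{z=0}\big)dx_h .
\]
Let $\mathcal T$ be the adjoint of the multiplier
$\psi\mapsto\nat\psi^\dagger$. For an $\E$-valued function $f$, put
\[
\cJ f=(\mathcal Tf_3,\,-f_1+\sqrt\mu\nag\cdot f_2).
\]
By Lemma \ref{trace}, $\cJ$ is a Fourier multiplier that maps $H^r$ to
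$H^{r-1}$. Since $(1+\sqrt\mu|\xi^\gamma|)\fP(\xi)\le Cm_\gamma(\xi)^{3/4}$,
the pair $(\zeta',\psi')=\cJ f$ also satisfies
\begin{equation}\label{J}
|(\zeta',\sqrt\mu\nag\zeta',\fP\psi')|_{r-\frac34}\le C|f|_r
\qquad\text{for }m=m_\gamma.
\end{equation}

\begin{prop}\label{luke}
Let $q\in H^3$ be the state associated with $(\zeta,\psi)$. Then the
evolution equations in \eqref{ww} can be written as
\begin{equation}\label{ham}
\p_t(\zeta,\psi)=\cJ\cF(q).
\end{equation}
Moreover, the pair $(\zeta',\psi')=\cJ\cF(q)$ satisfies
\begin{equation}\label{green}
\int_{\R^2}\big(\zeta'\chi|_{z=0}-\theta\psi'\big)dx_h
=\la\cF(q),\cD\Theta\ra\quad\text{for all }\Theta=(\theta,\chi)\in\cV.
\end{equation}
\end{prop}

\begin{proof}
Green's formula and \eqref{flat} give
\[
\la\cF_3,\nat\chi\ra=\int_{\R^2}\mu^{-1}G[\zeta]\psi\;\chi|_{z=0}\,dx_h,
\qquad\chi\in H^1(\cS).
\]
Hence $\mathcal T\cF_3=\mu^{-1}G[\zeta]\psi$, which identifies the
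first equation. It also yields \eqref{green}, after an integration by
parts in $x_h$.

For the second equation, substitute $v=V+pB$ and $w=hB$ in
\eqref{curl}. This gives $\p_zV=\sqrt\mu\,h\nag B-p\,\p_zB$. By
\eqref{lh} and \eqref{flat},
\[
\p_z\ell_h=V\cdot\p_zV+(p\cdot V)\p_zB-B\p_zJ
=\sqrt\mu\nag\cdot(hBV)=-\sqrt\mu\nag\cdot\ell_p .
\]
The contribution of $\ell$ to $\cF_1-\sqrt\mu\nag\cdot\cF_2$ is
therefore
\[
\int_{-1}^0\p_z\big((1+z)\ell_h\big)dz=\ell_h|_{z=0}
=\Big(\frac{|v|^2}2-\frac{(J+p\cdot v)^2}{2(1+|p|^2)}\Big)\Big|_{z=0}.
\]
At $z=0$ we have $v=\nag\psi$, $p=\sqrt\mu\nag\zeta$ and
$J=\mu^{-1/2}G[\zeta]\psi$. So these are the two terms of \eqref{ww}
that are quadratic in $\psi$. The remaining terms of
$\cF_1-\sqrt\mu\nag\cdot\cF_2$ give gravity and surface tension.
\end{proof}

\subsection{Coercivity of the Hessian}

The operator $A_0$ is diagonal, with entries $1,\alpha,1$. Thus $A(q)$
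is positive definite when $(q,b,\beta)$ is small. The next proposition
removes the smallness assumption, and is what allows us to treat all
$\eps\in(0,1)$.

\begin{prop}\label{garding}
Let $q$ be a state with $h\ge h_0/2$ and
$|q|_{H^3}+|(b,\beta)|_{H^3}\le K$. For every
$\dot U=(\dot\zeta,\dot\phi)\in H^1(\R^2)\times\dot H^1(\cS)$, the
function $\dot q=\cD\dot U$ satisfies
\[
|\dot q|_0^2\le
C(K)\big(\la A(q)\dot q,\dot q\ra+C(K)|q|_{H^3}^2|\dot\zeta|_0^2\big).
\]
\end{prop}

\begin{proof}
Constants in this proof depend on $K$. Write
$\dot q=(\dot\zeta,\dot\eta,\dot u)$ and $\dot u=(\dot v,\dot w)$. The
corresponding variations of $h$ and $p$ are $\dot\zeta$ and
$\dot p=(1+z)\dot\eta$. The second derivative of
$\ell=\frac h2|v-pw/h|^2+\frac{w^2}{2h}$ in this direction is
\[
h\Big|\dot v-\frac{\dot pw+p\dot w}h\Big|^2+\frac{\dot w^2}h
-2(V\cdot\dot p)\dot w+\rho.
\]
Here $\rho$ collects the terms in which $h$ is differentiated, so that
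\[
|\rho|\le C|\dot\zeta|\big(|u||\dot u|+|u|^2(|\dot\zeta|+|\dot\eta|)\big).
\]
The rest of $e$ contributes at least
$\dot\zeta^2+\alpha(1+|\eta|^2)^{-3/2}|\dot\eta|^2$. The positive terms
control $\dot\zeta$, $\dot\eta$ and $\dot w$. They then control
$\dot v$ as well, since $u$ is bounded in $L^\infty_{x_h}L^2_z$. Hence,
for some $c=c(K)>0$,
\begin{equation}\label{g1}
\la A\dot q,\dot q\ra\ge c|\dot q|_0^2
-C|q|_{H^3}|\dot\zeta|_0|\dot q|_0-2|I|,\qquad
I=\int_\cS(1+z)(V\cdot\dot\eta)\dot w.
\end{equation}

For $0<\delta<1$, we split
\[
(1+z)V=V_1+V_2,\qquad V_2=\min(1,|z|/\delta)(1+z)V,
\]
and $I=I_1+I_2$ accordingly. The field $V_1$ is supported in
$|z|\le\delta$, and it is bounded by $C|q|_{H^3}$ by Lemma
\ref{normal}. As $\dot\eta$ does not depend on $z$,
\[
|I_1|\le C\delta^{1/2}|q|_{H^3}|\dot q|_0^2 .
\]
The field $V_2$ vanishes at $z=0$ and at $z=-1$. We use
$\dot\eta=\sqrt\mu\nag\dot\zeta$ and
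$\sqrt\mu\nag\dot w=\p_z\dot v$, and integrate by parts in $x_h$ and
then in $z$. This is justified by mollifying $\dot\phi$ in $x_h$, and
gives
\[
I_2=\int_\cS\dot\zeta\,
\big(\p_zV_2\cdot\dot v-\sqrt\mu(\nag\cdot V_2)\dot w\big).
\]
By Lemma \ref{normal},
$|I_2|\le C\delta^{-1/2}|q|_{H^3}|\dot\zeta|_0|\dot q|_0$. We fix
$\delta=\delta(K)$ so that $2|I_1|\le\frac c2|\dot q|_0^2$, and apply
Young's inequality in \eqref{g1}.
\end{proof}

\section{Large time estimates for the linearized system}\label{sec:lin}

\subsection{The linearized system}

\begin{defi}
Let $K,M\ge1$. A family of states
$q\in C([0,t_*];H^3)\cap C^1([0,t_*];H^2)$ is
\emph{$(K,M)$-admissible} if, on $[0,t_*]$,
\[
h\ge h_0/2,\qquad |q|_{H^3}+|(b,\beta)|_{H^3}\le K,\qquad
|q|_{H^3}+|\p_tq|_{H^2}\le\nu M.
\]
\end{defi}

For $n\le\infty$, let $\cV_n$ be the space of $(\theta,\chi)\in\cV$
such that $\theta$ and $\chi|_{z=0}$ belong to $\Pi_nL^2$. Given an
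admissible $q$ and a source $R\in C^1([0,t_*];L^2(\R^2;\E))$, we
consider the system
\begin{equation}\label{lin}
\Omega(\p_t\dot U,\Theta)=\la A(q)\dot q+R,\cD\Theta\ra
\quad\text{for all }\Theta\in\cV_n,\qquad \dot q=\cD\dot U.
\end{equation}
A solution $\dot U=(\dot\zeta,\dot\phi)$ is required to satisfy
\[
\dot U(0)\in\Pi_nH^1(\R^2)\times\dot H^1(\cS),\qquad
\dot U-\dot U(0)\in C^1([0,t_*];\cV_n).
\]

\subsection{The energy estimate}

\begin{prop}\label{energy}
There is a constant $C_K$, independent of $M$ and $n$, with the
following property. If $q$ is $(K,M)$-admissible and
$C_K\nu M^2t_*\le1$, then every solution of \eqref{lin} satisfies
\[
\sup_{[0,t_*]}|\dot q|_0\le
C_K\Big(|\dot q(0)|_0+|R(0)|_0+\int_0^{t_*}|\p_tR|_0\,dt\Big).
\]
\end{prop}

\begin{proof}
Denote the left side by $X$ and the expression in parentheses by $Y$.
Then $|R|_0\le Y$ and $|\dot q(0)|_0^2\le XY$. By Lemma \ref{nonlin},
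$|A|_{L^\infty}\le C$ and $|\p_tA|_{L^\infty}\le C\nu M$, with
$C=C(K)$.

First take $\Theta=\p_t\dot U$. Since $\Omega$ is antisymmetric, we
get $\la A\dot q+R,\p_t\dot q\ra=0$, that is,
\[
\frac d{dt}\Big(\frac12\la A\dot q,\dot q\ra+\la R,\dot q\ra\Big)
=\frac12\la(\p_tA)\dot q,\dot q\ra+\la\p_tR,\dot q\ra .
\]
Integration in time gives
\begin{equation}\label{e1}
\la A\dot q,\dot q\ra\le CXY+C\nu Mt_*X^2 .
\end{equation}

Next take $\Theta=(0,\dot\zeta)$, with $\dot\zeta$ extended as a
constant in $z$. Then $|\cD\Theta|_0\le\mu^{-1/2}X$, and
\[
\frac d{dt}|\dot\zeta|_0^2=2\Omega(\p_t\dot U,\Theta)
\le C\mu^{-1/2}X(X+Y).
\]
We have $|q|_{H^3}\le\min(K,\nu M)$ and $\nu^2\mu^{-1/2}\le\nu$.
Therefore
\begin{equation}\label{e2}
|q|_{H^3}^2|\dot\zeta|_0^2\le K^2XY+C\nu M^2t_*X(X+Y).
\end{equation}
Proposition \ref{garding}, \eqref{e1} and \eqref{e2} yield
$X^2\le CXY+C\nu M^2t_*X(X+Y)$. This proves the claim when
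$C\nu M^2t_*\le\frac12$.
\end{proof}

\begin{col}\label{diff}
For $i=1,2$, let $q^i=\cD U^i$ be $(K,M)$-admissible, with
$U^i-U^i(0)\in C^1([0,t_*];\cV)$. Let $f^i\in C^1([0,t_*];L^2)$, and
assume that
\begin{equation}\label{forced}
\Omega(\p_tU^i,\Theta)=\la\cF(q^i)+f^i,\cD\Theta\ra
\quad\text{for all }\Theta\in\cV.
\end{equation}
Put $\dot q=q^2-q^1$ and $f=f^2-f^1$. After enlarging $C_K$, the
condition $C_K\nu M^2t_*\le1$ implies
\[
\sup_{[0,t_*]}|\dot q|_0\le
C_K\Big(|\dot q(0)|_0+|f(0)|_0+\int_0^{t_*}|\p_tf|_0\,dt\Big).
\]
\end{col}

\begin{proof}
The difference $U^2-U^1$ solves \eqref{lin} with $n=\infty$, $q=q^1$
and $R=R'+f$, where $R'=\cF(q^2)-\cF(q^1)-A(q^1)\dot q$. We have
\[
\p_tR'=\big(A(q^2)-A(q^1)\big)\p_tq^2-\big(\p_tA(q^1)\big)\dot q.
\]
By Lemma \ref{nonlin}, $|R'|_0\le C(K)|\dot q|_0$ and
$|\p_tR'|_0\le C(K)\nu M|\dot q|_0$. We apply Proposition \ref{energy}
and absorb the term containing $\p_tR'$ in the left side.
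\end{proof}

\section{Large time existence for the nondimensionalized water-wave
system}\label{sec:non}

We approximate \eqref{ham} by
\begin{equation}\label{gal}
\p_t(\zeta,\psi)=\Pi_n\cJ\cF(q),\qquad
(\zeta,\psi)|_{t=0}=(\Pi_n\zeta_0,\Pi_n\psi_0),
\end{equation}
where $q=\cD U$ is the state associated with $(\zeta,\psi)$. The
elliptic problem is not truncated. We take $n$ so large that
$h\ge3h_0/4$ at $t=0$.

By Proposition \ref{elliptic}, \eqref{gal} is an ordinary differential
equation for $(\zeta,\psi-\Pi_n\psi_0)$, with a smooth vector field on
the open subset $\{\inf h>0\}$ of $(\Pi_nL^2)^2$. It has a maximal
solution, for which $q$ is a smooth function of $t$ with values in
$H^\sigma$. Applying \eqref{green} to $\Pi_n\Theta$, we find
\begin{equation}\label{galweak}
\Omega(\p_tU,\Theta)=\la\Pi_n\cF(q),\cD\Theta\ra
\quad\text{for all }\Theta\in\cV.
\end{equation}
Applying \eqref{green} to $\Theta\in\cV_n$ itself, we also find
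\begin{equation}\label{galweak2}
\Omega(\p_tU,\Theta)=\la\cF(q),\cD\Theta\ra
\quad\text{for all }\Theta\in\cV_n.
\end{equation}

We begin with the time derivatives at $t=0$. This is the only place
where the $H^{2\sigma}_\gamma$ part of the $\fX^\sigma$ norm is used.

\begin{lem}\label{initial}
There is $M_1=C(M_0)\ge1$, independent of $n$, such that
\[
\tn q_N+|(b,\beta)|_\sigma\le\nu M_1\quad\text{at }t=0
\]
for the weight $m_\gamma$, and hence for the weight $\la\xi\ra$.
\end{lem}

\begin{proof}
We work at $t=0$ with $m=m_\gamma$, and let constants depend on $M_0$.
By \eqref{data},
$|(\zeta,\eta,b,\beta)|_\sigma+|\fP\psi|_\sigma\le C\nu$. Proposition
\ref{elliptic} then gives $\tn q_0\le C\nu$.

Suppose that $\tn q_{k-1}\le C\nu$ for some $1\le k\le N$. By Lemma
\ref{nonlin}, $|\p_t^{k-1}\cF(q)|_{r_{k-1}}\le C\nu$. Since
$r_k\le r_{k-1}-\frac34$, \eqref{gal} and \eqref{J} imply
\[
|\p_t^k(\zeta,\eta,\fP\psi)|_{r_k}\le C\nu.
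\]
The matrix $Q$ does not involve $u$, so $\tn{Q-I}_k\le C\nu$ by Lemma
\ref{calct}. Now $\p_t^k\phi$ solves \eqref{ell} with boundary value
$\p_t^k\psi$ and source
\[
\mathbf g=\sum_{i=1}^k\binom ki\p_t^iQ\,\p_t^{k-i}u .
\]
By \eqref{graded}, $|\mathbf g|_{r_k}\le C\nu^2$. Proposition
\ref{elliptic} gives $|\p_t^ku|_{r_k}\le C\nu$, which completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From now on $m=\la\xi\ra$.

\smallskip
\noindent{\bf Step 1.} Uniform bounds.

Let $K=M_1+1$. The numbers $M\ge2M_1$ and $T>0$ will be chosen in this
order. Consider an interval $[0,t_*]$, with $t_*\le T/\nu$, on which
the solution of \eqref{gal} exists and satisfies
\begin{equation}\label{boot}
\tn q_N\le\nu M.
\end{equation}
Since $r_1\ge3$, we have $|q(t)-q(0)|_{H^3}\le MT$ on this interval.
If $MT$ is small enough, it follows that $h\ge h_0/2$ and that $q$ is
$(K,M)$-admissible. We also require $C_KM^2T\le1$.

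For $0\le j\le N$, we differentiate \eqref{galweak2} $j$ times in $t$
and replace $\Theta$ by $\Lambda^{r_j}\Theta$. We do this first for
$\Theta$ smooth in $x_h$, and then use density. It follows that
$\dot U=Z_jU$ solves \eqref{lin} with the source
\[
R_j=Z_j\cF(q)-A(q)Z_jq .
\]
Since $\p_t\cF(q)=A\p_tq$ and $A_0$ commutes with $Z_j$,
\[
\p_tR_j=[Z_j,A-A_0]\p_tq-(\p_tA)Z_jq .
\]
Lemma \ref{nonlin} gives $\tn{A-A_0}_N\le C(M)\nu$. By \eqref{comm}
and \eqref{boot}, we deduce that
\[
|\p_tR_j|_0\le C(M)\nu^2 .
\]
At $t=0$, Lemmas \ref{initial} and \ref{nonlin} give
$|Z_jq|_0+|R_j|_0\le C(M_1)\nu$. We apply Proposition \ref{energy} and
sum over $j$, to obtain
\[
\tn q_N=\sum_{j=0}^N|Z_jq|_0\le\nu\big(M_2+C(M)T\big)
\quad\text{on }[0,t_*],
\]
where $M_2$ depends on $M_1$ but not on $M$.

Choose $M=4\max(M_1,M_2)$. Then choose $T$ so small that the previous
requirements hold and $C(M)T\le M/4$. The bound \eqref{boot} improves
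to $\tn q_N\le\nu M/2$. By continuity, \eqref{boot} therefore holds as
long as the solution exists and $t\le T/\nu$. During that time
$h\ge h_0/2$, and $\p_t(\zeta,\psi)$ is bounded in $L^2$ by
\eqref{gal}. The solution can thus be continued to the whole interval
$[0,T/\nu]$.

\smallskip
\noindent{\bf Step 2.} Convergence.

We now display the index $n$. By \eqref{galweak}, $U_n$ satisfies
\eqref{forced} with $f_n=(\Pi_n-1)\cF(q_n)$. By Step 1 and Lemma
\ref{nonlin}, $\cF(q_n)$ and $\p_t\cF(q_n)$ are bounded in $H^1$.
Hence $|f_n|_0+|\p_tf_n|_0\le C(M)/n$. The initial values $q_n(0)$
converge in $H^\sigma$ by Proposition \ref{elliptic}. Corollary
\ref{diff} then shows that $(q_n)$ is a Cauchy sequence in
$C([0,T/\nu];L^2)$. By interpolation with \eqref{boot}, it converges
in $C([0,T/\nu];H^r)$ for every $r<\sigma$. The limit $q$ satisfies
$|q(t)|_{H^\sigma}\le\nu M$ and $h\ge h_0/2$.

By \eqref{gal}, $(\zeta_n,\psi_n-\psi_0)$ converges in
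$C^1([0,T/\nu];L^2)$. Its limit $(\zeta,\psi-\psi_0)$ satisfies
\eqref{ham} and the initial condition. By Lemma \ref{trace},
$\fP\psi_n\to\fP\psi$ in $C([0,T/\nu];H^r)$ for $r<\sigma$, and
$|\fP\psi|_{H^\sigma}\le\nu M$. The continuity statement in
Proposition \ref{elliptic} shows that $q$ is the state associated with
$(\zeta,\psi)$. By Proposition \ref{luke}, $(\zeta,\psi)$ solves
\eqref{ww}.

Finally, $|\nag\psi|_{H^{r-1/2}}\le2|\fP\psi|_{H^r}$ for every $r$.
This gives the asserted continuity in time, and the solution is
regular because $\sigma-\frac12>5$. Returning to the original unknowns
and enlarging $M$ by a fixed factor, we obtain \eqref{bound}.

\smallskip
\noindent{\bf Step 3.} Uniqueness.

Let $(\zeta,\psi)$ be a regular solution. Then $(\zeta,\eta,\fP\psi)$
is continuous in time with values in $H^4$. By Proposition
\ref{elliptic}, so are $q$ and $\cF(q)$. By \eqref{ham},
$\p_t(\zeta,\psi)$ is continuous with values in $H^3$. Hence
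$(\zeta,\eta,\fP\psi)$ is $C^1$ with values in $H^2$, and so is $q$,
by Proposition \ref{elliptic} with $s=2$. Since $\p_t\psi$ is
continuous in $L^2$, $U-U(0)$ is $C^1$ with values in $\cV$. By
\eqref{green}, $U$ satisfies \eqref{forced} with zero source.

Two regular solutions with the same data are therefore both
$(K,M)$-admissible, for some $K$, $M$ and $h_0$ that depend on the
solutions. We apply Corollary \ref{diff} on consecutive intervals of
length at most $(C_K\nu M^2)^{-1}$, and find that their states
coincide. By \eqref{ham}, so do the solutions.
\end{proof}

\end{document}
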